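\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Hyperbolic L-space knots and plane curve singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We assign a hyperbolic L--space knot to every algebraic knot other than the torus knots $T(p,p+1)$, and compute its Alexander polynomial and Upsilon invariant. The genus grows by a bounded factor, and the Upsilon invariant of the new knot determines the original one. As a consequence, the number of Upsilon invariants realized by hyperbolic L--space knots of genus $g$ grows faster than any polynomial in $g$.
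\end{abstract}

\maketitle

\section{Introduction}

A knot in $S^3$ is an \textit{L--space knot\/} if some positive surgery on it is an L--space. The Alexander polynomial of such a knot determines its knot Floer complex, and hence its Upsilon invariant $\Upsilon_K(t)$ \cite{OSS}. The geography question asks which polynomials, or which functions $\Upsilon_K$, actually occur. Some restrictions are known \cite{K}, but the question is open already in genus five (see \cite{SS,Te}).

The classical source of examples is singularity theory. Every algebraic knot, meaning the link of an irreducible plane curve singularity, is an L--space knot \cite{He}. These knots are iterated torus knots, and they depend on arbitrarily many independent parameters. Hyperbolic examples have been harder to produce. Many families are known \cite{BK,BL,BT,HT,Mo,Te,V}, and they are usually verified one family at a time. Teragaito \cite{Te} used two such families to show that the Upsilon invariant of a hyperbolic L--space knot does not determine its Alexander polynomial. In the same paper, he singles out realization by hyperbolic L--space knots as the difficult point.

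We show that the geography of hyperbolic L--space knots contains a copy of the geography of plane curve singularities.

\begin{theorem}\label{thm:main}
Let $A$ be an algebraic knot of multiplicity $p\ge 2$, other than $T(p,p+1)$. For every $n\ge 3$, there is a hyperbolic L--space knot $K_n$ of genus $g(A)+np(p+1)/2$ with
\[
\Upsilon_{K_n}=\Upsilon_A+n\,\Upsilon_{T(p+1,p+2)}.
\]
The function $\Upsilon_{K_n}$ determines both $A$ and $n$.
\end{theorem}

The knot $K_n$ is obtained by stabilizing a braid for $A$ once and adding $n$ full twists. Since $g(A)\ge p(p-1)/2$, we have $g(K_3)\le 10\,g(A)$. Counting singularities then gives the following.

\begin{theorem}\label{thm:count}
As $g\to\infty$, hyperbolic L--space knots of genus $g$ realize at least
\[
g^{\,(1/4-o(1))\log_2 g}
\]
distinct Upsilon invariants.
\end{theorem}

The same bound therefore holds for their Alexander polynomials and for their concordance classes. We know of no earlier superpolynomial lower bound, even for the number of hyperbolic L--space knots of genus at most $g$.

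Theorem \ref{thm:main} is the case $\ell=p+1$ of a more general statement. Normalize $\Delta_A(t)=1-t+\cdots$, and let $\mathcal{S}_A$ be the formal semigroup \cite{W}, defined by $\Delta_A(t)/(1-t)=\sum_{s\in\mathcal{S}_A}t^s$.

\begin{theorem}\label{thm:general}
Let $A$ be an algebraic knot of multiplicity $p$, and let $1\le \ell\le 2p$. Put
\[
H(d)=\#\{s\in\mathcal{S}_A\mid d-\ell<s\le d\}.
\]
There is an unknot $c_\ell$ with $\mathrm{lk}(A,c_\ell)=\ell$ which has the following property. For $n\ge 1$, the knot obtained from $A$ by $(-1/n)$--surgery on $c_\ell$ is an L--space knot if and only if
\begin{equation}\label{eq:criterion}
n\bigl(H(d)-H(d+j\ell)-1\bigr)\le j\quad\text{for all $d\in\mathbb{Z}$ and $j\ge 1$}.
\end{equation}
In that case, its Upsilon invariant is $\Upsilon_A+n\Upsilon_{T(\ell,\ell+1)}$.
\end{theorem}

Twisting along an unknot was used to produce L--space knots by Motegi \cite{Mo}, and Vafaee \cite{V} decided which twisted torus knots built on $T(p,kp\pm1)$ are L--space knots. For an arbitrary twisting circle, Upsilon satisfies only inequalities (see \cite{Sa}). Our argument rests on the work of J. and S. Rasmussen on Floer simple manifolds \cite{RR}. The new ingredient is that a pair of Floer simple circles can be carried through a cabling. This lets one circle pass through all the cabling tori of $A$, however many there are. The induction runs over the Farey tree, and is similar in spirit to the use of curves on a punctured torus by Baker and Luecke \cite{BL}.

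We do not settle the geography question. In particular, we do not decide the polynomials left open in \cite{Te}, nor whether a hyperbolic L--space knot can have the Alexander polynomial of a torus knot. We also have no matching upper bound.

\begin{question}
Is the number of Alexander polynomials of L--space knots of genus $g$ at most $g^{C\log g}$ for some constant $C$?
\end{question}

Section \ref{sec:knots} defines the circles $c_\ell$ and the knots $K_n$. Section \ref{sec:simple} shows that the circles are Floer simple in large surgeries on $A$. From this alone, we derive the Alexander polynomials in Section \ref{sec:alex}, the criterion (\ref{eq:criterion}) in Section \ref{sec:lspace}, and the Upsilon invariants in Section \ref{sec:upsilon}. Section \ref{sec:hyp} proves hyperbolicity, and Section \ref{sec:count} completes the proofs of Theorems \ref{thm:main} and \ref{thm:count}. Floer homology is taken over $\mathbb{Z}/2$, and $\doteq$ means equality up to units.

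\section{The knots}\label{sec:knots}

We first recall some facts on algebraic knots \cite{EN,Wa}. Such a knot is $A=A_N$, where $A_0$ is the unknot and $A_i$ is the $(w_i,q_i)$--cable of $A_{i-1}$. Here $w_i\ge 2$ is the winding number. If we put $\nu(A_0)=1$ and $\nu(A_i)=w_iq_i$, then the cabling coefficients satisfy
\begin{equation}\label{eq:algebraic}
q_i/w_i>\nu(A_{i-1}).
\end{equation}
The multiplicity is $p=w_1\cdots w_N$, and cabling exhibits $A$ as the closure of a positive $p$--braid. The set $\mathcal{S}_A$ is closed under addition. For $N\ge1$, its least positive element is $p$, and its least element not divisible by $p$ is $q_1w_2\cdots w_N$. In particular, $p+1\in\mathcal{S}_A$ only when $A=T(p,p+1)$.

Consider the closure of a $p$--braid $\beta$ together with its axis. One passes to the closure of $\sigma_p\beta$, together with its axis, by a single crossing change between the two components. Namely, push a finger of the axis along an arc in a disk fiber to the last strand, give the finger a half twist of the appropriate hand, and pass its tip through the strand. Any embedded arc in a fiber from the axis to a strand can be used, at the cost of conjugating $\beta$. We call this move a \textit{stabilization of the axis}.

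We now define oriented unknots $c_0,c_1,\dots,c_{2p}$ in the complement of $A$, by induction on $N$. They will have the following properties.
\begin{itemize}
\item $\mathrm{lk}(A,c_\ell)=\ell$, and $A\cup c_{\ell+1}$ is obtained from $A\cup c_\ell$ by one crossing change between the two components.
\item $c_p$ is the axis of the positive $p$--braid of $A$, and $c_{p+1}$ is a stabilization of this axis.
\end{itemize}
For $A_0$, let $c_0$ be a split unknot, $c_1$ a meridian, and $c_2$ the axis of the closed $2$--braid $\sigma_1$.

Suppose that $A$ is the $(w,q)$--cable of $J$, and that the circles $c'_0,c'_1,\dots$ for $J$ have been defined. Let $V$ be a tubular neighborhood of $J$ and $E$ its exterior. Identify $T=\partial V$ with $\mathbb{R}^2/\mathbb{Z}^2$, and let $\mu\in\mathbb{Z}^2$ be a meridian. For $v\in\mathbb{R}^2$, write $[0,v]$ for the image in $T$ of the straight segment from $0$ to $v$.

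Fix $k$ and an irrational number $\theta\in(0,1)$. Since $c'_{k+1}$ is a band sum of $c'_k$ and a meridian of $J$, there is an arc $e\subset E$ with endpoints $P_1=0$ and $P_2=\theta\mu$ such that, after isotopy,
\begin{equation}\label{eq:pair}
c'_k=e\cup[0,\theta\mu],\qquad c'_{k+1}=e\cup[0,(\theta-1)\mu].
\end{equation}
We can vary $\theta$ by sliding $P_2$ along the meridian. Realize $A$ as a straight curve of slope $q/w$ on $T$. Given $0\le j\le w$, choose $\theta$ and the position of $A$ so that $A$ avoids $P_1,P_2$ and meets $[0,\theta\mu]$ in exactly $j$ points. Define
\[
c_{wk+j}=e\cup\bigl([0,\theta\mu]\ \text{pushed into the interior of $V$}\bigr).
\]

As a knot in $S^3$, this is isotopic to $c'_k$, so it is an unknot. For $j=0$ and $j=w$, it is isotopic in the complement of $A$ to $c'_k\subset E$ and $c'_{k+1}\subset E$ respectively. Thus the definitions for consecutive $k$ agree. Increasing $j$ by one is a crossing change, which gives the first property. When $c'_k$ is the braid axis of $J$, take $e$ to run along the two sides of the stabilizing finger. Then $c_{wk}$ is the braid axis of $A$, and $c_{wk+1}$ is obtained by passing the tip of the same finger through one strand of $A$. This gives the second property.

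Let $K_n$ be the image of $A$ after $(-1/n)$--surgery on $c_{p+1}$. It is the closure of the $(p+1)$--braid
\begin{equation}\label{eq:braid}
\Omega^n\sigma_p\beta,
\end{equation}
where $\Omega$ is the positive full twist and $\beta$ is a conjugate of the positive $p$--braid of $A$.

\begin{theorem}\label{thm:knots}
Let $A$ be an algebraic knot of multiplicity $p\ge2$, and let $n\ge 1$.
\begin{itemize}
\item[(1)] $K_n$ is an L--space knot.
\item[(2)] $g(K_n)=g(A)+np(p+1)/2$ and $\Upsilon_{K_n}=\Upsilon_A+n\Upsilon_{T(p+1,p+2)}$.
\item[(3)] If $n\ge3$ and $A\ne T(p,p+1)$, then $K_n$ is hyperbolic.
\end{itemize}
\end{theorem}

\begin{proof}
By Proposition \ref{prop:simple}, the results of Sections \ref{sec:alex}--\ref{sec:upsilon} apply to $A\cup c_{p+1}$. Part (1) is Proposition \ref{prop:criterion} together with Lemma \ref{lem:drop}. Part (2) is Proposition \ref{prop:upsilon}, and part (3) is Lemma \ref{lem:hyp}.
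\end{proof}

\section{Floer simple circles}\label{sec:simple}

A knot $c$ in an L--space $Y$ is \textit{Floer simple\/} if $\dim\widehat{HFK}(Y,c)=|H_1(Y)|$. By the K\"unneth formula \cite{OS}, a connected sum of Floer simple knots is Floer simple. We use the following results of \cite[Section 1]{RR}.

\begin{theorem}[\cite{RR}]\label{thm:RR}
Let $M$ be a rational homology solid torus, and let $\mathcal{L}(M)$ be the set of slopes whose fillings are L--spaces.
\begin{itemize}
\item[(1)] If two distinct slopes lie in $\mathcal{L}(M)$, then so does every slope on the arc between them which avoids the rational longitude.
\item[(2)] The core of the filling along $\alpha$ is a Floer simple knot if and only if $\alpha$ is an interior point of $\mathcal{L}(M)$.
\end{itemize}
\end{theorem}

\begin{lemma}\label{lem:convex}
Let $J\cup c$ be a two-component link in $S^3$, and let $0<r_1<r<r_2\le\infty$ be slopes. If $c$ is Floer simple in $S^3_{r_1}(J)$ and in $S^3_{r_2}(J)$, then it is Floer simple in $S^3_r(J)$.
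\end{lemma}

\begin{proof}
Let $\ell=\mathrm{lk}(J,c)$, and let $u$ be a large integer. By Theorem \ref{thm:RR}(2), the four surgeries on $J\cup c$ with coefficients $(r_i,\pm u)$ are L--spaces. After $(\pm u)$--surgery on $c$, the exterior of $J$ has rational longitude $\pm\ell^2/u$, which lies outside $[r_1,r_2]$. Hence the surgeries $(r,\pm u)$ are L--spaces by Theorem \ref{thm:RR}(1).

The exterior of $c$ in $S^3_r(J)$ has rational longitude $\ell^2/r\in(-u,u)$. So all slopes on the arc from $u$ to $-u$ through $\infty$ are L--space slopes for this exterior. The conclusion follows from Theorem \ref{thm:RR}(2).
\end{proof}

\begin{proposition}\label{prop:simple}
For $0\le\ell\le 2p$ and every rational $r\ge\nu(A)$, the knot $c_\ell$ is Floer simple in $S^3_r(A)$.
\end{proposition}

\begin{proof}
The unknot $c_\ell$ is Floer simple in $S^3=S^3_\infty(A)$. By Lemma \ref{lem:convex}, it suffices to treat $r=\nu(A)$.

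We argue by induction on $N$. For $A_0$, we have $S^3_1(A_0)=S^3$, and $c_0$ and $c_1$ remain unknotted. The link $A_0\cup c_2$ is $T(2,4)$, so $c_2$ is also the closure of $\sigma_1$ about $A_0$. The surgery turns it into the closure of $\sigma_1^{-1}$, again an unknot.

Let $A$ be the $(w,q)$--cable of $J$, let $\ell=wk+j$, and keep the notation of Section \ref{sec:knots}. Let $\gamma\in\mathbb{Z}^2$ be a primitive vector of finite slope. Call $v\in\theta\mu+\mathbb{Z}^2$ \textit{admissible for $\gamma$\/} if $|\det(v,\gamma)|<1$. Note that $\det(v,\gamma)$ is irrational, since $\det(\mu,\gamma)\ne0$.

If $v$ is admissible, then $[0,v]$ is an embedded arc from $P_1$ to $P_2$ which misses some straight curve parallel to $\gamma$. Pushing this arc slightly into $E$, we obtain a knot
\[
c(v)=e\cup[0,v]\subset E.
\]
The arc $[0,v+\gamma]$ misses the same straight curve. In $S^3_\gamma(J)$, this curve bounds a meridian disk of the filling solid torus, and the disk cuts the solid torus into a ball. The two arcs are isotopic rel endpoints through this ball. Thus
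\begin{equation}\label{eq:slide}
c(v)\ \text{and}\ c(v+\gamma)\ \text{are isotopic in}\ S^3_\gamma(J).
\end{equation}

\begin{claim}\label{cl:farey}
If the slope of $\gamma$ is finite and at least $\nu(J)$, and $v$ is admissible for $\gamma$, then $c(v)$ is Floer simple in $S^3_\gamma(J)$.
\end{claim}

\begin{proof}
We use induction on the denominator of the slope. Suppose that the slope is an integer. Then $\mu$ and $\gamma$ form a basis, so $v$ is congruent modulo $\mathbb{Z}\gamma$ to $\theta\mu$ or $(\theta-1)\mu$. By (\ref{eq:pair}) and (\ref{eq:slide}), the knot $c(v)$ is isotopic to $c'_k$ or $c'_{k+1}$. Both are Floer simple by the proposition for $J$.

Otherwise, write $\gamma=\gamma'+\gamma''$ as the sum of its Farey parents. Their slopes are finite, have smaller denominators, and lie on opposite sides of the slope of $\gamma$. They are at least $\nu(J)$, because $\nu(J)$ is an integer.

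Adding $\gamma$ to $v$ preserves $\det(v,\gamma)$ and changes $\det(v,\gamma')$ by $\pm1$. By (\ref{eq:slide}), we may therefore assume that $\det(v,\gamma')$ lies in $(-1,1)$ and has the same sign as $\det(v,\gamma)$. Then
\[
\det(v,\gamma'')=\det(v,\gamma)-\det(v,\gamma')
\]
also lies in $(-1,1)$. So $v$ is admissible for both parents, and the single knot $c(v)\subset E$ is Floer simple in both $S^3_{\gamma'}(J)$ and $S^3_{\gamma''}(J)$. Now apply Lemma \ref{lem:convex} to $J\cup c(v)$.
\end{proof}

Let $\gamma$ be the direction of $A$ on $T$. The framing of $A$ given by $T$ is $wq=\nu(A)$. Thus $S^3_{wq}(A)$ is the union of two pieces, obtained from $E$ and from $V$ by attaching a $2$--handle along $A$. They are a punctured $S^3_{q/w}(J)$ and a punctured lens space of order $w$. Their common boundary sphere meets $c_\ell$ exactly in $P_1$ and $P_2$.

Choose $v\in\theta\mu+\mathbb{Z}^2$ so that $[0,v]$ misses $A$. Then $v$ is admissible for $\gamma$, and $[0,v]$ lies on the sphere. Hence
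\[
c_\ell=c(v)\,\#\,\kappa,
\]
where $\kappa$ is the knot in the lens space formed by $[0,v]$ and the pushed-in arc $[0,\theta\mu]$.

The first summand is Floer simple by Claim \ref{cl:farey} and (\ref{eq:algebraic}). For the second, let $\alpha$ be a straight meridian of $V$ disjoint from $[0,\theta\mu]$. Then $(T,\alpha,A,P_1,P_2)$ is a doubly pointed Heegaard diagram for $\kappa$, and it has exactly $w$ generators. So $\kappa$ is Floer simple, and so is $c_\ell$.
\end{proof}

\section{Alexander polynomials}\label{sec:alex}

In Sections \ref{sec:alex}--\ref{sec:upsilon}, we work in the following generality. The knot $A$ is any L--space knot, and $c$ is an unknot with $\mathrm{lk}(A,c)=\ell\ge1$ which is Floer simple in $S^3_r(A)$ for all large integers $r$. We write $K$ for the image of $A$ after $(-1/n)$--surgery on $c$, where $n\ge1$.

For an L--space knot $J$, put $R_J(m)=\#\{s\in\mathcal{S}_J\mid s\le m\}$. Thus
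\[
\sum_m R_J(m)t^m=\frac{\Delta_J(t)}{(1-t)^2},\qquad H(d)=R_A(d)-R_A(d-\ell).
\]
Note that $0\le H\le\ell$, that $H(d)=0$ for $d<0$, and that $H(d)=\ell$ for large $d$.

Let $\Delta(t,x)$ be the Alexander polynomial of $A\cup c$, where $t$ and $x$ are the meridians of $A$ and $c$. By the Torres condition, we can normalize it so that
\[
\Delta(t,1)=\frac{1-t^\ell}{1-t}\,\Delta_A(t),\qquad \Delta(1,x)=\frac{1-x^\ell}{1-x}.
\]

For a large integer $r$ coprime to $\ell$, let $M_r$ be the exterior of $c$ in $S^3_r(A)$. Then $G=H_1(M_r)$ is the abelian group generated by $t$ and $x$ with the relation $t^rx^\ell=1$. We identify $G$ with $\mathbb{Z}$ by $x\mapsto r$ and $t\mapsto-\ell$. Let $W$ be the set of integers in $[-r/2,r/2)$.

\begin{proposition}\label{prop:alex}
We have
\begin{equation}\label{eq:link}
\Delta(t,x)=(1-t)\sum_{d\ge0}t^d\,\frac{1-x^{H(d)}}{1-x},
\end{equation}
and the Turaev torsion of $M_r$ is
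\begin{equation}\label{eq:torsion}
\tau(M_r)\doteq\sum_{d\in W}\ \sum_{h\ge H(d)}t^dx^h.
\end{equation}
\end{proposition}

\begin{proof}
Expand
\[
\frac{(1-x)\Delta(t,x)}{1-t}=\sum_d\bigl(1-F_d(x)\bigr)t^d
\]
as a Laurent series in $t$. Then $F_d=1$ for $d\ll0$, $F_d=x^\ell$ for $d\gg0$, and $F_d(1)=1$ for every $d$. Put $F=\sum_{d\in W}F_d(x)t^d$. For large $r$, telescoping gives
\[
(1-t)F=-(1-x)\Delta(t,x)+t^{\min W}(1-t^rx^\ell).
\]
The last term vanishes in $\mathbb{Z}[G]$. The surgery formula for torsion \cite{Tu} gives $\tau(M_r)\doteq\Delta(t,x)/(1-t)$. Hence $F\doteq(1-x)\tau(M_r)$, which is the graded Euler characteristic of $\widehat{HFK}(S^3_r(A),c)$ \cite[Section 2]{RR}.

Since $c$ is Floer simple, $F$ has exactly one term, with coefficient $\pm1$, in each coset of $\langle x\rangle$ in $G$. The elements $t^d$ with $d\in W$ represent these $r$ cosets. As $F_d(1)=1$, we get $F_d=x^{H'(d)}$ for some integer $H'(d)$. Dividing the expansion above by $1-x$ and setting $x=1$, we find
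\[
\sum_d H'(d)t^d=\frac{\Delta(t,1)}{1-t}=(1-t^\ell)\sum_m R_A(m)t^m.
\]
Thus $H'=H$, and both formulas follow.
\end{proof}

\section{L--space surgeries}\label{sec:lspace}

We need the description of L--space slopes in \cite[Theorem 1.6]{RR}. Suppose that $H_1(M)=\mathbb{Z}$ and that $\mathcal{L}(M)$ has an interior point. Let $\Sigma\subset\mathbb{Z}$ be the support of $\tau(M)$, expanded in the positive direction, and put
\[
D=\{u-v\mid u\notin\Sigma,\ v\in\Sigma,\ u>v\}.
\]
Call a slope \textit{marked\/} if it is the slope of a class in $H_1(\partial M)$, not necessarily primitive, whose image lies in $D$. If no slope is marked, then $\mathcal{L}(M)$ consists of all slopes but the rational longitude. Otherwise, $\mathcal{L}(M)$ is a closed interval whose endpoints are marked and whose interior contains no marked slope.

\begin{proposition}\label{prop:criterion}
The knot $K$ is an L--space knot if and only if \textup{(\ref{eq:criterion})} holds.
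\end{proposition}

\begin{proof}
The $(-1/n)$--filling of $M_r$ is $S^3_{r+n\ell^2}(K)$. So $K$ is an L--space knot exactly when $-1/n\in\mathcal{L}(M_r)$ for large $r$. The slope $\infty$ is an interior point of $\mathcal{L}(M_r)$, and the rational longitude $\ell^2/r$ is positive. Hence $-1/n\in\mathcal{L}(M_r)$ if and only if no slope in $(-\infty,-1/n)$ is marked.

Extend $H|_W$ to a function $\widetilde H$ on $\mathbb{Z}$ by $\widetilde H(d+r)=\widetilde H(d)+\ell$. By (\ref{eq:torsion}), we have $t^dx^h\in\Sigma$ if and only if $h\ge\widetilde H(d)$. The longitude of $c$ has class $t^\ell$. So a boundary class of negative slope with positive image in $G$ has image $x^at^{-j\ell}$ with $a,j\ge1$, and its slope is $-a/j$. This image lies in $D$ if and only if
\[
\widetilde H(d+j\ell)+a<\widetilde H(d)\quad\text{for some $d$}.
\]
Therefore $-1/n\in\mathcal{L}(M_r)$ if and only if (\ref{eq:criterion}) holds with $\widetilde H$ in place of $H$.

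It remains to compare the two conditions. Neither $H$ nor $\widetilde H$ drops by more than $\ell$ between a point and a later point. So the inequality can fail only for $j<n\ell$. The function $H$ is constant on both sides of a bounded interval. Hence, for large $r$, the functions $H$ and $\widetilde H$ have the same restrictions to intervals of length $n\ell^2$, up to translation and additive constants. Thus the two conditions are equivalent.
\end{proof}

\begin{lemma}\label{lem:drop}
If $A$ is an algebraic knot of multiplicity $p$ and $\ell=p+1$, then \textup{(\ref{eq:criterion})} holds for every $n\ge1$.
\end{lemma}

\begin{proof}
Put $h(d)=R_A(d)-R_A(d-p)$. Since $\mathcal{S}_A+p\subset\mathcal{S}_A$, the function $h$ is non-decreasing. Also $H(d)-h(d)$ is $1$ or $0$, according as $d-p$ lies in $\mathcal{S}_A$ or not. Hence $H(d)-H(d')\le1$ whenever $d\le d'$.
\end{proof}

\section{Upsilon invariants}\label{sec:upsilon}

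Assume that (\ref{eq:criterion}) holds, so that $K$ is an L--space knot. Put $b_k=\lfloor k/n\rfloor+1$ and $B_k=b_0+\dots+b_{k-1}$ for $k\ge0$. The next lemma determines the formal semigroup of $K$, and hence its Alexander polynomial.

\begin{lemma}\label{lem:formal}
For every $m\in\mathbb{Z}$,
\[
R_K(m)=\min_{k\ge0}\,\{B_k+R_A(m-k\ell)\}.
\]
\end{lemma}

\begin{proof}
The surgery on $c$ imposes the relation $x=t^{n\ell}$, and its core has class $t^{\pm\ell}$. Hence $\Delta_K(t)(1-t^\ell)/(1-t)\doteq\Delta(t,t^{n\ell})$. By (\ref{eq:link}),
\[
\frac{\Delta_K(t)}{(1-t)^2}=\frac{1}{1-t^\ell}\sum_{d\ge0}\ \sum_{0\le j<H(d)}t^{d+jn\ell},
\]
where the unit is fixed because both series begin with $1$. Comparing the coefficients of $t^m$, we obtain
\begin{equation}\label{eq:sum}
R_K(m)=\sum_{k\ge0}\min\{a_k,b_k\},\qquad\text{where } a_k=H(m-k\ell).
\end{equation}

Suppose that $a_k<b_k$ and $a_{k'}>b_{k'}$ for some $k<k'$. With $d=m-k'\ell$ and $j=k'-k$, we would have
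\[
n\bigl(H(d)-H(d+j\ell)-1\bigr)\ge n(b_{k'}-b_k+1)>k'-k=j,
\]
contrary to (\ref{eq:criterion}). Also $a_k=0$ for large $k$. So the minimum in (\ref{eq:sum}) is attained by $b_k$ before some index, and by $a_k$ from that index on. Since $\sum_{i\ge k}a_i=R_A(m-k\ell)$, the formula follows.
\end{proof}

\begin{proposition}\label{prop:upsilon}
We have $g(K)=g(A)+n\ell(\ell-1)/2$ and $\Upsilon_K=\Upsilon_A+n\Upsilon_{T(\ell,\ell+1)}$.
\end{proposition}

\begin{proof}
For an L--space knot $J$ and $t\in[0,2]$, the Legendre--Fenchel formula of \cite{BH} reads
\[
\Upsilon_J(t)+t\,g(J)=\max_{m\in\mathbb{Z}}\,\{t(m+1)-2R_J(m)\}.
\]
Lemma \ref{lem:formal} and the monotonicity of $b_k$ give
\begin{align*}
\Upsilon_K(t)+t\,g(K)&=\Upsilon_A(t)+t\,g(A)+\max_{k\ge0}\,\{tk\ell-2B_k\}\\
&=\Upsilon_A(t)+t\,g(A)+n\sum_{i\ge1}\max\{t\ell-2i,0\}.
\end{align*}
Since $\Upsilon(2)=0$ for every knot, setting $t=2$ gives the genus. By \cite{OSS},
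\[
\Upsilon_{T(\ell,\ell+1)}(t)=-\frac{\ell(\ell-1)}{2}\,t+\sum_{i\ge1}\max\{t\ell-2i,0\},
\]
and the second assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Combine Propositions \ref{prop:simple}, \ref{prop:criterion} and \ref{prop:upsilon}.
\end{proof}

\begin{example}
(1) Let $A=T(2,5)$. Then $K_1$ is the closure of $\Omega\sigma_2\sigma_1^5$, which is the $(-2,3,7)$--pretzel knot. On $[0,1]$, we obtain $\Upsilon_{K_1}(t)=-2t+\max\{-3t,-2\}$. This agrees with the direct calculation in \cite{Te}.

(2) Let $A$ be the $(2,13)$--cable of $T(2,3)$, so that $\mathcal{S}_A=\langle4,6,13\rangle$. Then $K_1$ has genus $18$, and its formal semigroup is
\[
\{0,5,9,11,14,16,18,20,22,23,25,27,28,29,31,32,33,34\}\cup\mathbb{Z}_{\ge36}.
\]
\end{example}

\section{Hyperbolicity}\label{sec:hyp}

We return to an algebraic knot $A$ of multiplicity $p\ge2$ and the circle $c_{p+1}$.

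\begin{lemma}\label{lem:pA}
If $A\ne T(p,p+1)$, then the braid $\sigma_p\beta$ in \textup{(\ref{eq:braid})} is pseudo-Anosov.
\end{lemma}

\begin{proof}
The Alexander polynomial of a closed braid together with its axis is $\det(I-xB(t))$ up to units, where $B(t)$ is the reduced Burau matrix \cite{M}. In particular, it can be normalized so that its constant term in $x$ is $1$. Formula (\ref{eq:link}) has this normalization, because $H(d)\ge1$ for all $d\ge0$. Its coefficient of $x$ is
\[
f(t)=(1-t)\sum_{H(d)\ge2}t^d.
\]
We have $H(d)\le1$ for $d<p$, and $H(p)=2$. Also $H(p+1)=1$, since $p+1\notin\mathcal{S}_A$. Thus
\begin{equation}\label{eq:f}
f(t)=t^p-t^{p+1}+\text{higher terms}.
\end{equation}

Suppose that $\sigma_p\beta$ is periodic. Its closure is a knot, so it is conjugate to a power $(\sigma_1\cdots\sigma_p)^q$ with $q$ coprime to $p+1$. Then $\Delta(t,x)=\sum_{i=0}^p(t^qx)^i$. So $f$ is a monomial, contradicting (\ref{eq:f}).

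Suppose that $\sigma_p\beta$ is reducible. It permutes the strands cyclically, so the orbit of a reducing curve consists of $k\ge2$ curves, each enclosing $w\ge2$ strands, with $kw=p+1$. The closure is then a satellite of a closed $k$--braid, with a closed $w$--braid as its pattern. The meridian and longitude of the companion have classes $t^w$ and $x^k$. The splicing formula \cite{EN} gives
\[
\Delta(t,x)\doteq\Delta_0(t^w,x)\,\Delta_1(t,x^k),
\]
where $\Delta_0$ and $\Delta_1$ are the normalized polynomials of these two closed braids with their axes. Since $k\ge2$, it follows that $f$ is a Laurent polynomial in $t^w$. This again contradicts (\ref{eq:f}).
\end{proof}

\begin{lemma}\label{lem:hyp}
If $A\ne T(p,p+1)$ and $n\ge3$, then $K_n$ is hyperbolic.
\end{lemma}

\begin{proof}
The braid $\sigma_p\beta$ is a non-trivial product of conjugates of positive generators, so it is positive in the Dehornoy order \cite{DDRW}. Hence $\Omega^n\sigma_p\beta>\Omega^3$, and this braid has Dehornoy floor at least three. It is pseudo-Anosov by Lemma \ref{lem:pA}, since $\Omega$ is central. Ito \cite[Theorem 1.3]{I} proved that if a pseudo-Anosov braid of Dehornoy floor at least three closes to a knot, then that knot is hyperbolic.
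\end{proof}

\section{Counting Upsilon invariants}\label{sec:count}

Let $m_1\ge m_2\ge\dots\ge m_s\ge2$ be the multiplicity sequence of the singularity, so that $m_1=p$. It determines $A$, and $g(A)=\sum_i m_i(m_i-1)/2$ \cite{Wa}. Bodn\'ar and N\'emethi \cite{BN} showed that the counting function of $\mathcal{S}_A$ is the infimal convolution of those of the semigroups $\langle m_i,m_i+1\rangle$. By the Legendre--Fenchel formula (see also \cite{FK}), this gives
\begin{equation}\label{eq:mult}
\Upsilon_A=\sum_{i=1}^s\Upsilon_{T(m_i,m_i+1)}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Theorem \ref{thm:knots}, only the last assertion remains. The first singular point of $\Upsilon_{T(m,m+1)}$ is $t=2/m$, so these functions are linearly independent for $m\ge2$. By (\ref{eq:mult}), $\Upsilon_{K_n}$ therefore determines the multiset consisting of $m_1,\dots,m_s$ and $n$ copies of $p+1$. Its largest element is $p+1$, which occurs exactly $n$ times. The remaining elements determine $A$.
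\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:count}]
Let $g$ be large, and let $N\ge2$ be the largest integer with $6N4^N\le g$. Given integers $u_1,\dots,u_N\ge2$, put
\[
e_N=u_N2^N+2^{N-1},\qquad e_i=e_{i+1}+(u_i-2)2^i+2^{i-1}\quad(1\le i<N).
\]
Consider the branch $z\mapsto\bigl(z^{2^N},\,z^{e_N}+\dots+z^{e_1}\bigr)$. By the Euclidean algorithm \cite{Wa}, its multiplicity sequence contains $2^i$ exactly $u_i$ times for $1\le i\le N$, and no other entry greater than one. Its link $A$ has $N\ge2$ Puiseux pairs, so it is not a torus knot. The corresponding hyperbolic L--space knot $K_3$ has genus
\begin{equation}\label{eq:genus}
u_1+\sum_{i=2}^Nu_i\,2^{i-1}(2^i-1)+3\cdot2^{N-1}(2^N+1).
\end{equation}

For $2\le i\le N$, choose any integer $u_i$ with $2\le u_i\le g/(N4^i)$. The sum in (\ref{eq:genus}) is then at most $g/2$, and the last term is at most $3\cdot4^N\le g/4$. So there is a unique $u_1\ge2$ for which (\ref{eq:genus}) equals $g$.

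Since $g/(N4^i)\ge6\cdot4^{N-i}$, there are at least $4^{N-i+1}$ choices for $u_i$. By Theorem \ref{thm:main}, different choices give different Upsilon invariants. Their number is thus at least
\[
\prod_{i=2}^N4^{N-i+1}=2^{N(N-1)}.
\]
Finally, $N=\frac12\log_2g-O(\log\log g)$, which gives the stated bound.
\end{proof}

\begin{thebibliography}{DDRW}

\bibitem[BK]{BK} K. Baker and M. Kegel, \textit{Census L-space knots are braid positive, except for one that is not}, Algebr. Geom. Topol. \textbf{24} (2024), 569--586.

\bibitem[BL]{BL} K. Baker and J. Luecke, \textit{Asymmetric L-space knots}, Geom. Topol. \textbf{24} (2020).

\bibitem[BN]{BN} J. Bodn\'ar and A. N\'emethi, \textit{Lattice cohomology and rational cuspidal curves}, Math. Res. Lett. \textbf{23} (2016).

\bibitem[BH]{BH} M. Borodzik and M. Hedden, \textit{The $\Upsilon$ function of L-space knots is a Legendre transform}, Math. Proc. Cambridge Philos. Soc. \textbf{164} (2018).

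\bibitem[BT]{BT} M. Borodzik and M. Teragaito, \textit{Hyperbolic L-space knots not concordant to algebraic knots}, arXiv:2404.11286.

\bibitem[DDRW]{DDRW} P. Dehornoy, I. Dynnikov, D. Rolfsen and B. Wiest, \textit{Ordering braids}, Math. Surveys Monogr. 148, Amer. Math. Soc., 2008.

\bibitem[EN]{EN} D. Eisenbud and W. Neumann, \textit{Three-dimensional link theory and invariants of plane curve singularities}, Ann. of Math. Stud. 110, Princeton Univ. Press, 1985.

\bibitem[FK]{FK} P. Feller and D. Krcatovich, \textit{On cobordisms between knots, braid index, and the Upsilon-invariant}, Math. Ann. \textbf{369} (2017).

\bibitem[He]{He} M. Hedden, \textit{On knot Floer homology and cabling II}, Int. Math. Res. Not. (2009).

\bibitem[HT]{HT} K. Himeno and M. Teragaito, \textit{Asymmetric L-space knots with arbitrary braid index}, arXiv:2609.28917.

\bibitem[I]{I} T. Ito, \textit{Braid ordering and the geometry of closed braid}, Geom. Topol. \textbf{15} (2011).

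\bibitem[K]{K} D. Krcatovich, \textit{A restriction on the Alexander polynomials of L-space knots}, Pacific J. Math. \textbf{297} (2018).

\bibitem[M]{M} H. Morton, \textit{The multivariable Alexander polynomial for a closed braid}, Contemp. Math. \textbf{233} (1999).

\bibitem[Mo]{Mo} K. Motegi, \textit{L-space surgery and twisting operation}, Algebr. Geom. Topol. \textbf{16} (2016).

\bibitem[OSS]{OSS} P. Ozsv\'ath, A. Stipsicz and Z. Szab\'o, \textit{Concordance homomorphisms from knot Floer homology}, Adv. Math. \textbf{315} (2017).

\bibitem[OS]{OS} P. Ozsv\'ath and Z. Szab\'o, \textit{Knot Floer homology and rational surgeries}, Algebr. Geom. Topol. \textbf{11} (2011).

\bibitem[RR]{RR} J. Rasmussen and S. D. Rasmussen, \textit{Floer simple manifolds and L-space intervals}, Adv. Math. \textbf{322} (2017).

\bibitem[Sa]{Sa} K. Sato, \textit{A full-twist inequality for the $\nu^+$-invariant}, Topology Appl. \textbf{245} (2018).

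\bibitem[SS]{SS} M. Schmalian and S. Sivek, \textit{Lens space surgeries on knots of small genus}, arXiv:2609.39260.

\bibitem[Te]{Te} M. Teragaito, \textit{Hyperbolic L-space knots and their Upsilon invariants}, arXiv:2403.15732.

\bibitem[Tu]{Tu} V. Turaev, \textit{Torsions of $3$-dimensional manifolds}, Progr. Math. 208, Birkh\"auser, 2002.

\bibitem[V]{V} F. Vafaee, \textit{On the knot Floer homology of twisted torus knots}, Int. Math. Res. Not. (2015).

\bibitem[Wa]{Wa} C. T. C. Wall, \textit{Singular points of plane curves}, Cambridge Univ. Press, 2004.

\bibitem[W]{W} S. Wang, \textit{Semigroups of L-space knots and nonalgebraic iterated torus knots}, arXiv:1603.08877.

\end{thebibliography}

\end{document}
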